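\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbs}{{\mathbb S}}
\newcommand{\bbh}{{\mathbb H}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\p}{\hat{p}}

\begin{document}

\title{Large data solutions of the spatially homogeneous Einstein-Boltzmann system with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove future global existence and uniqueness for the spatially homogeneous Einstein-Boltzmann system with soft potentials $\sigma\sim h^{-b}$, $0\le b\le3$, for initial data of arbitrary size. For $b>1$ the data are assumed to have finite Fisher information. When $\Lambda>0$ the result covers all Bianchi types, with Wald's condition in type IX. The spacetime isotropizes and the distribution function converges, both at explicit exponential rates. For small distribution functions the same holds in the range $0\le b<4$. When $\Lambda=0$ we obtain global existence for all types other than IX, and isotropization in type I, again for large data. The main new tool is a linear differential inequality for the Fisher information of a relativistic gas, defined with the hyperbolic metric of the mass shell.
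\end{abstract}

\section{Introduction}

An expanding universe with a cosmological constant $\Lambda>0$ is expected to approach de Sitter space, even if it starts with much matter and a large anisotropy. For spatially homogeneous spacetimes Wald \cite{Wald} derived this behavior from energy conditions, provided that the solution exists for all future times. Whether it does depends on the matter model. The answer is positive for a collisionless gas \cite{HL}, for which stability without symmetry is also known \cite{Ringstrom}. For a gas with collisions one has to show in addition that the collisions do not make the distribution function blow up. This is hardest when the gas is dense, as it was in the early universe.

What is known depends on the scattering cross-section $\sigma$. Large data were considered in \cite{ND,NT} for special metrics and bounded collision kernels. Israel particles were treated in \cite{LLN23,LN18} for the Bianchi types other than IX. On fixed backgrounds there is a large data theory for hard potentials \cite{JSY,LR,SY}, and a stability theory for massless particles \cite{STV}. The work closest to ours is that of Lee and Nungesser \cite{LN} on soft potentials $\sigma=h^{-b}$, $0\le b<3$, where $h$ is the relative momentum. They obtained global solutions under three restrictions: the spacetime is of Bianchi type I, the initial Hubble variable lies between $\gamma=(\Lambda/3)^{1/2}$ and $(6/5)^{1/2}\gamma$, and the distribution function is small in an exponentially weighted norm. Recently Lee, Lee and Nungesser \cite{LLN26} treated $\Lambda=0$ and $-1<b\le0$, also for small data of type I.

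In this paper we remove all three restrictions of \cite{LN}. We cover the whole range of potentials considered there and the endpoint $b=3$, with any integrable dependence on the scattering angle, and we obtain faster decay of the geometric quantities. For $b>1$ smallness is replaced by the finiteness of the Fisher information, which holds for every non-negative $C^2$ function with enough polynomial decay.

Let us describe the idea. The collision kernel behaves like $h^{1-b}$ as $h\to0$. For $b\le1$ it is bounded, and the number of particles controls the collision frequency. For $b>1$ the particles could concentrate in momentum space, and neither the conservation laws nor the entropy bound the collision frequency. In the Newtonian theory this obstacle was overcome by Guillen and Silvestre \cite{GS} for the Landau equation and by Imbert, Silvestre and Villani \cite{ISV} for the Boltzmann equation, who proved that the Fisher information decreases. This monotonicity has been combined with shear and dilatation in \cite{CGN,LPZ}. We take from \cite{GS,ISV} the passage to the two-particle function, and from \cite{ISV} a symmetrization argument and an inequality on the sphere.

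The Newtonian proof uses two facts. The Euclidean metric splits into a center of mass part and a relative part, and the kernel is invariant under translations. Neither has a relativistic counterpart, because the mass shell is curved and the kernel contains the factor $1/(p^0q^0)$. We define the Fisher information $I$ with the hyperbolic metric of the mass shell. The dangerous error terms then carry a factor $h^2$, which cancels the singularity exactly when $b\le3$. They are still not bounded by $I$, since they involve the ratio of the densities after and before a collision. We absorb them by splitting off a bounded part of the kernel and estimating that part in different variables. In Minkowski space the outcome is
\[
\frac{dI}{dt}\le CN(I+N),
\]
where $N$ is the number density. This inequality is linear in $I$, and in the expanding spacetimes whose asymptotics we study, $N$ is integrable in time. This is why no smallness is needed.

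The equations are given in Section \ref{sec EB} and the results in Section \ref{sec M}. Section \ref{sec prelim} contains the estimates of the collision operator, the central one being Proposition \ref{prop fisher}. Local solutions are constructed in Section \ref{sec local}, and the theorems are proved in Section \ref{sec global}.

\subsection{Einstein-Boltzmann system with Bianchi symmetry}\label{sec EB}

Let ${\bf E}_a$ be a left-invariant frame on a simply connected three-dimensional Lie group, with $[{\bf E}_a,{\bf E}_b]=C^c_{ab}{\bf E}_c$ and dual frame ${\bf W}^a$. Type I is the abelian group and type IX is $SU(2)$. We consider metrics ${}^4g=-dt^2+g_{ab}(t){\bf W}^a{\bf W}^b$. The particles have unit mass. The distribution function $f(t,p)$ depends on the covariant components $p=(p_1,p_2,p_3)$, and $p^0=-p_0=(1+g^{ab}p_ap_b)^{1/2}$. With a dot for $d/dt$, the evolution equations are
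\begin{align}
&\dot g_{ab}=2k_{ab},\qquad \dot k_{ab}=-R_{ab}+2k_a^ck_{bc}-3Hk_{ab}+S_{ab}+\tfrac12(\rho-S)g_{ab}+\Lambda g_{ab},\label{Einstein}\\
&\frac{\partial f}{\partial t}+\frac1{p^0}C^d_{ca}p^cp_d\frac{\partial f}{\partial p_a}=Q(f,f),\label{Boltzmann}\\
&Q(f,f)=(\det g)^{-\frac12}\int_{\bbr^3}\int_{\bbs^2}\frac{h\sqrt s}{p^0q^0}\,\sigma(h,\theta)\big(f(p')f(q')-f(p)f(q)\big)\,d\omega'\,dq.\label{collision}
\end{align}
Here $R_{ab}$ is the Ricci tensor of $g_{ab}$, $H=\frac13g^{ab}k_{ab}$ is the Hubble variable, $h^2=(p-q)_\alpha(p-q)^\alpha$ and $s=h^2+4$. The matter terms are $\rho=T_{00}$, $S_{ab}=T_{ab}$ and $S=g^{ab}S_{ab}$, where
\[
T_{\alpha\beta}=(\det g)^{-\frac12}\int_{\bbr^3}f\,\frac{p_\alpha p_\beta}{p^0}\,dp.
\]
Let $\Sigma_{ab}=k_{ab}-Hg_{ab}$ be the shear, $|\Sigma|^2=\Sigma_{ab}\Sigma^{ab}$ and $R=g^{ab}R_{ab}$. The constraints are
\begin{align}
6H^2=|\Sigma|^2+2\rho+2\Lambda-R,\qquad ({\rm div}_gk)_a=T_{0a}.\label{constraint}
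\end{align}
In type I the second constraint says that the total momentum vanishes. It is not imposed in \cite{LN}, and for this type our proofs do not use it.

\subsubsection{Parametrization of post-collision momenta}

In a center of momentum frame the incoming particles have spatial momenta $\pm\frac h2\omega$ with $\omega\in\bbs^2$. The outgoing momenta $p'$ and $q'$ are those with spatial parts $\pm\frac h2\omega'$ in the same frame, and $\cos\theta=\omega\cdot\omega'$. In \cite{LN} the vector $\omega'$ is obtained by reflecting $\omega$ in a plane, and one integrates over the unit normal of that plane. This amounts to a factor $1/(2\sin(\theta/2))$ in $\sigma$, which our assumption \eqref{potential} allows.

\subsubsection{Orthonormal frame}

Choose a $g$-orthonormal frame ${e_i}^a{\bf E}_a$ at $t=0$ and evolve it by $\dot e_i{}^a=-k^a_b{e_i}^b$. It remains orthonormal. The indices $i,j,l$ refer to this frame, and $c^l_{ij}$ are its structure constants. We put $\p_i={e_i}^ap_a$ and $\hat f(t,\p)=f(t,p)$. Then \eqref{Einstein}--\eqref{collision} are equivalent to
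\begin{align}
&\dot e_i{}^a=-k_{ij}{e_j}^a,\qquad \dot k_{ij}=-R_{ij}-3Hk_{ij}+S_{ij}+\tfrac12(\rho-S)\delta_{ij}+\Lambda\delta_{ij},\label{E}\\
&\partial_t\hat f+V\cdot\partial_{\p}\hat f=Q(\hat f,\hat f),\qquad V_i=-k_{ij}\p_j+\frac1{p^0}c^l_{ji}\p_j\p_l.\label{B}
\end{align}
Here $R_{ij}$ is a quadratic form in $c$, and $c$ is a smooth function of the invertible matrix $e=({e_i}^a)$, homogeneous of degree one. In these variables $Q$ and the matter terms are those of Minkowski space.

\subsection{Main result}\label{sec M}

\subsubsection{Soft potentials and Fisher information}

We assume that, for some constant $B>0$,
\begin{align}
\sigma(h,\theta)=Bh^{-b}\beta(\cos\theta),\qquad 0\le b<4,\qquad \beta\ge0,\qquad \int_{\bbs^2}\beta(\omega\cdot\omega')\,d\omega'=1,\label{potential}
\end{align}
and we write $\kappa=\min(3,4-b)$. Let $\partial$ be the Euclidean gradient on $\bbr^3$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. We define
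\[
\|f\|_m=\|\langle p\rangle^mf\|_{L^\infty}+\|\langle p\rangle^mf\|_{L^1},\qquad
\X_m=\{f:\|f\|_m+\|\langle p\rangle\partial f\|_m<\infty\}.
\]
The Fisher information of $f\ge0$ is
\begin{align}
I(f)=4\int_{\bbr^3}\Big(|\partial\sqrt f|^2+|p\cdot\partial\sqrt f|^2\Big)\,dp.\label{I}
\end{align}
The conditions $f\in\X_m$ and $I(f)<\infty$ are invariant under linear changes of variables, so they can be imposed on $f$ or on $\hat f$.

\subsubsection{Main theorem}

Initial data $g_0$, $k_0$, $f_0$ are given at $t=0$, with $g_0$ positive definite, and $H_0=H(0)$. By a solution we mean that $g$ and $k$ are $C^1$, that $f\ge0$ is locally Lipschitz and bounded in $\X_m$ on compact time intervals, and that the equations hold, \eqref{Boltzmann} almost everywhere. We introduce the scale factor
\[
Z(t)=\exp\int_0^tH\,dt'=(\det g/\det g_0)^{1/6}.
\]
In type IX let $R_*$ be the scalar curvature of the round left-invariant metric with the same determinant as $g_0$. For the other types let $R_*=0$. We will use the following fact from \cite{Wald}: left-invariant metrics have $R\le0$ except in type IX, where the round metric maximizes $R$ for a given determinant. Thus
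\begin{align}
R\le R_*Z^{-2}.\label{R}
\end{align}

\begin{thm}\label{main}
Let $\Lambda>0$, $\gamma=(\Lambda/3)^{1/2}$ and $m\ge2$, and assume \eqref{potential}. Let $g_0$, $k_0$ and $0\le f_0\in\X_m$ be data of any Bianchi type which satisfy \eqref{constraint}, $H_0>0$ and $R_*<2\Lambda$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $0\le b\le1$;
\item[\rm(ii)] $1<b\le3$ and $I(f_0)<\infty$;
\item[\rm(iii)] $1<b<4$ and $\|f_0\|_0\le\varepsilon$, where $\varepsilon>0$ depends only on $\sigma$, $\Lambda$, $C^c_{ab}$, $g_0$ and an upper bound for $H_0$.
\end{itemize}
Then \eqref{Einstein}--\eqref{constraint} has a unique solution on $[0,\infty)$. Put $n=3$ in type I and $n=2$ otherwise. There are a positive definite matrix $G^{ab}$ and a function $f_\infty\ge0$ such that
\begin{gather}
|H-\gamma|+|\Sigma|+|e^{2\gamma t}g^{ab}-G^{ab}|\le Ce^{-n\gamma t},\label{thm g}\\
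\rho\le Ce^{-3\gamma t},\qquad S\le Ce^{-2\gamma t}\rho,\label{thm rho}\\
\|f(t)\|_m\le C\|f_0\|_m,\qquad \|f(t)-f_\infty\|_{m-2}\le Ce^{-\min(n,4-b)\gamma t}\label{thm f}
\end{gather}
for $t\ge0$, where $C$ depends on the data. If moreover $e^{\epsilon_0|p|}f_0$ is bounded for some $\epsilon_0>0$, then there is $\epsilon_1>0$ such that
\begin{align}
f(t,p)\le Ce^{-\epsilon_1|p|}\qquad\mbox{for all }t\ge0.\label{thm exp}
\end{align}
\end{thm}

The condition $R_*<2\Lambda$ is Wald's, and it is a restriction only in type IX. The method also applies without a cosmological constant.

\begin{thm}\label{main0}
Let $\Lambda=0$ and $m\ge2$, and assume \eqref{potential}. Let $g_0$, $k_0$ and $0\le f_0\in\X_m$ be data not of type IX which satisfy \eqref{constraint}, $H_0>0$ and $f_0\not\equiv0$. If {\rm(i)} or {\rm(ii)} holds, there is a unique solution on $[0,\infty)$. In type I there is a positive definite matrix $G^{ab}$ such that, for $t\ge1$,
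\[
\Big|H-\frac2{3t}\Big|+|\Sigma|+\rho\le Ct^{-2},\qquad |t^{\frac43}g^{ab}-G^{ab}|\le Ct^{-1},\qquad S\le Ct^{-\frac43}\rho.
\]
\end{thm}

\begin{remark}
Suppose that $0\le f_0\in C^2$ and $f_0+|\partial^2f_0|\le C\langle p\rangle^{-7}$. Taylor's formula and $f_0\ge0$ give $|\partial f_0|^2\le C\langle p\rangle^{-7}f_0$. Hence $f_0\in\X_2$ and $I(f_0)<\infty$, so all such functions are admissible for $0\le b\le3$. We do not treat large data with $3<b<4$, or large data with $b>1$ and $I(f_0)=\infty$.
\end{remark}

\begin{remark}
The small data considered in \cite{LN} fall under {\rm(i)} or {\rm(iii)}. The rates obtained there for the three terms in \eqref{thm g} are $e^{-2\gamma t}$, $e^{-\gamma t}$ and $e^{-\gamma t}$, and here each is $e^{-3\gamma t}$. The exponential weight of \cite{LN} tends to $1$ for each fixed $p$ as $t\to\infty$, whereas the weight in \eqref{thm exp} does not depend on time.
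\end{remark}

\section{Preliminaries}\label{sec prelim}

From now on we work in the orthonormal frame and omit the hats, except in Section \ref{sec asym}. Thus $p^0=\langle p\rangle$. In this section constants depend only on $\sigma$ and $m$, unless indicated otherwise.

\subsection{Basic estimates}

The mass shell with the metric induced by the Minkowski metric is the hyperbolic space $\bbh$. Its volume element is $d\mu=dp/p^0$, and its gradient $\nabla$ satisfies
\[
|\nabla f|^2=|\partial f|^2+(p\cdot\partial f)^2.
\]
Products of such gradients are always taken in the hyperbolic metric. We have $|\nabla\log p^0|\le1$, and $I(f)=\int|\nabla f|^2f^{-1}dp$ for $f>0$. We write $N(f)=\int f\,dp$.

Given $p\ne q$, let $2r$ be their distance in $\bbh$ and let $z^\alpha=(p^\alpha+q^\alpha)/\sqrt s$ be their midpoint. Then
\[
h=2\sinh r,\qquad \sqrt s=2\cosh r,\qquad \tau:=\tanh r=h/\sqrt s,
\]
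and $(r,\omega)$ are geodesic polar coordinates of $p$ about $z$. The set of pairs $(p,q)$ with given $z$ and $r$ will be called a collision sphere. For fixed $p$, polar coordinates about $p$ with angular measure $dS$ give
\begin{align}
d\mu(q)=2\sinh^2(2r)\,dr\,dS=8\cosh^2r\,d\mu(z).\label{dq}
\end{align}
Consequently
\begin{align}
d\mu(p)\,d\mu(q)=8\cosh^2r\sinh^2r\,dr\,d\omega\,d\mu(z).\label{dpdq}
\end{align}

Exchanging $p'$ and $q'$ does not change $Q(f,f)$, so we may assume that $\beta$ is supported in $\theta\le\pi/2$. We define
\[
\Phi(r)=Bh^{1-b}\sqrt s,\qquad \alpha=\frac{\Phi}{p^0q^0},\qquad PF(p,q)=\int_{\bbs^2}\beta(\omega\cdot\omega')F(p',q')\,d\omega',
\]
and $Q=Q^+-Q^-$, where
\[
Q^+(f,\phi)=\int\alpha\,P(f\otimes\phi)\,dq,\qquad Q^-(f,\phi)=f\,\nu[\phi],\qquad \nu[\phi]=\int\alpha\,\phi(q)\,dq.
\]
By \eqref{dpdq}, $P$ is symmetric with respect to $\alpha\,dp\,dq$, and this remains true if $\Phi$ is replaced by another function of $r$. In particular
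\begin{align}
\int\psi\,Q(f,f)\,dp=\frac12\iiint\alpha\beta f(p)f(q)\big(\psi(p')+\psi(q')-\psi(p)-\psi(q)\big)\,d\omega'\,dq\,dp,\label{weak}
\end{align}
which vanishes for $\psi=1,p_i,p^0$. Since $4\le s\le4p^0q^0$, we also have
\begin{align}
\alpha\le Ch^{1-b}s^{-\frac12},\qquad \alpha\le C\ \mbox{ if }b\le1,\qquad \tau^2\alpha\le C\ \mbox{ if }b\le3.\label{alpha}
\end{align}

\begin{lemma}\label{lem nu}
Let $\phi\ge0$ and $0<\delta\le1$. Then
\begin{align}
\nu[\phi]&\le C\delta^{4-b}\|\phi\|_{L^\infty}+C(1+\delta^{1-b})N(\phi),\label{nu1}\\
\nu[\phi]&\le C\delta^{3-b}I(\phi)+C\delta^{1-b}N(\phi)\qquad\mbox{if }1\le b\le3,\label{nu2}\\
Q^+(1,\phi)&\le8\,\nu[\phi].\label{nu3}
\end{align}
\end{lemma}
\begin{proof}
Fix $p$. By \eqref{alpha} the region $h\ge\delta$ contributes at most $C(1+\delta^{1-b})N(\phi)$ to $\nu[\phi]$. By \eqref{dq},
\begin{align}
p^0\alpha\,dq=\Phi\,d\mu(q)=\tfrac12Bh^{3-b}(h^2+4)\,dh\,dS.\label{radial}
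\end{align}
Integration over $h\le\delta$ proves \eqref{nu1}.

If $b\le3$, the contribution of $h\le\delta$ is also at most $C\delta^{3-b}\int\phi\,h^{-2}d\mu(q)$. The distance $\varrho=2r$ from $p$ satisfies $\varrho\le h$ and ${\rm div}(\varrho^{-1}\nabla\varrho)=2\varrho^{-1}\coth\varrho-\varrho^{-2}\ge\varrho^{-2}$. Integration by parts and the Cauchy-Schwarz inequality give Hardy's inequality $\int v^2\varrho^{-2}d\mu\le4\int|\nabla v|^2d\mu$ for $v\in H^1(\bbh)$. Taking $v=\sqrt\phi$ proves \eqref{nu2}.

For \eqref{nu3} we use a relativistic version of the change of variables in the cancellation lemma of \cite{ADVW}. Fix $\theta\le\pi/2$. Let $q$ be distributed according to \eqref{radial}, and let $\omega'$ be uniformly distributed on the circle $\omega\cdot\omega'=\cos\theta$. The resulting measure for $q'$ is invariant under the Lorentz transformations fixing $p$. The relative momentum of $p$ and $q'$ is $h'=\frac h2|\omega+\omega'|=h\cos(\theta/2)$. This measure is therefore the right side of \eqref{radial} with $h=h'/\cos(\theta/2)$. It is bounded by $\cos^{b-6}(\theta/2)\le8$ times the same expression with $h=h'$. Integration in $\theta$ completes the proof.
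\end{proof}

For $Z\ge1$ we use the boosts $K_i=p^0\partial_i$ and the rescaled norms
\[
\|f\|_{m,Z}=\|\langle Zp\rangle^mf\|_{L^\infty}+Z^3\|\langle Zp\rangle^mf\|_{L^1},\qquad
\|f\|^*_{m,Z}=\|f\|_{m,Z}+Z^{-1}\|Kf\|_{m,Z}.
\]
The identity \eqref{chain} below is known, see \cite{CL,LLN26}.

\begin{lemma}\label{lem Q}
For $m\ge0$ and $Z\ge1$ we have $\|\nu[\phi]\|_{L^\infty}\le CZ^{-\kappa}\|\phi\|_{0,Z}$ and
\begin{align}
\|Q^\pm(f,\phi)\|_{m,Z}\le CZ^{-\kappa}\big(\|f\|_{m,Z}\|\phi\|_{0,Z}+\|f\|_{0,Z}\|\phi\|_{m,Z}\big).\label{tame}
\end{align}
For $f,\phi\in\X_0$ we have
\begin{align}
K_iQ^\pm(f,\phi)=Q^\pm(K_if,\phi)+Q^\pm(f,K_i\phi)-\frac{p_i}{p^0}Q^\pm(f,\phi).\label{chain}
\end{align}
In particular, $Q$ is a bounded bilinear map on $\X_m$.
\end{lemma}
\begin{proof}
The first claim is \eqref{nu1} with $\delta=1/Z$. For \eqref{tame} we may take $f,\phi\ge0$. By \eqref{nu3} and the symmetry of $P$,
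\begin{align}
\|Q^\pm(f,\phi)\|_{L^\infty}\le8\|f\|_{L^\infty}\|\nu[\phi]\|_{L^\infty},\qquad
\|Q^\pm(f,\phi)\|_{L^1}=\int f\nu[\phi]\,dp=\int\phi\,\nu[f]\,dp.\label{Q0}
\end{align}
This proves the case $m=0$, and the claim for $Q^-$. The kinetic energy $\sqrt{1+x^2}-1$ is increasing and superadditive for $x\ge0$, so conservation of energy implies
\begin{align}
|p|\le|p'|+|q'|.\label{sub}
\end{align}
Hence $W=\langle Zp\rangle^m$ satisfies $WQ^+(f,\phi)\le CQ^+(Wf,\phi)+CQ^+(f,W\phi)$, and \eqref{tame} follows.

Let $\chi_\epsilon$ be the flow of $K_i$. Lorentz invariance gives $(p^0Q^\pm(f,\phi))\circ\chi_\epsilon=p^0Q^\pm(f\circ\chi_\epsilon,\phi\circ\chi_\epsilon)$. As $\epsilon\to0$, the functions $f\circ\chi_\epsilon$ and $\phi\circ\chi_\epsilon$ converge in $L^1\cap L^\infty$, and their difference quotients converge in $L^1$. By \eqref{Q0} we may differentiate at $\epsilon=0$, which gives \eqref{chain}.
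\end{proof}

The next lemma is the three-dimensional case of the curvature inequality of \cite{ISV}. We include a proof, since we need it for Lipschitz functions. On $\bbs^2$ a prime denotes evaluation at $\omega'$, double integrals are taken with respect to $d\omega\,d\omega'$, and $L=\omega\times\nabla_\omega$.

\begin{lemma}\label{lem sphere}
Let $F>0$ be Lipschitz and even on $\bbs^2$, and let $\zeta=L\log F$. Then
\[
\iint\beta\,|\zeta-\zeta'|^2(F+F')\ge4\iint\beta\,\frac{(F'-F)^2}{F+F'}.
\]
\end{lemma}
\begin{proof}
Put $v=\sqrt F$ and $\beta_2=\int\beta\sin^2\theta\,d\omega'$. Since $\zeta'\perp\omega'$, we have $|\zeta-\zeta'|\ge|\zeta\cdot\omega'|$. Since $\zeta\perp\omega$, the mean of $(\zeta\cdot\omega')^2$ over the circle $\omega\cdot\omega'=\cos\theta$ is $\frac12|\zeta|^2\sin^2\theta$. The left side equals $2\iint\beta|\zeta-\zeta'|^2F$, so it is at least $4\beta_2\int|Lv|^2d\omega$.

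On a great circle with arc length $\varphi$ the function $v$ is $\pi$-periodic. Fourier series and the inequality $|\sin j\theta|\le|j|\sin\theta$ for integers $j$ give
\[
\int(v(\varphi+\theta)-v(\varphi))^2d\varphi\le\sin^2\theta\int(\partial_\varphi v)^2d\varphi.
\]
Averaging over all great circles and integrating in $\theta$, we get $\iint\beta(v'-v)^2\le\frac12\beta_2\int|Lv|^2d\omega$. Finally, $(F'-F)^2/(F+F')\le2(v'-v)^2$.
\end{proof}

\subsection{Fisher information in Minkowski space}

For $f>0$, the derivative of $I$ at $f$ in the direction $\phi$ is
\[
D(\phi)=\int\big(2\nabla\log f\cdot\nabla\phi-|\nabla\log f|^2\phi\big)\,dp.
\]
In Minkowski space we thus have $dI/dt=D(Q(f,f))$. The following is the main estimate of the paper.

\begin{prop}\label{prop fisher}
Let $1\le b\le3$, and let $f\in\X_8$ satisfy $\inf\langle p\rangle^{12}f>0$. Then
\[
D(Q(f,f))\le CN(f)\big(I(f)+N(f)\big),
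\]
where $C$ depends only on $\sigma$.
\end{prop}
\begin{proof}
We split $\Phi=\Phi_1+\Phi_2$, where
\begin{align}
\Phi_1=\frac{\Phi}{1+6\sinh^2r},\qquad \Phi_2=6\sinh^2r\,\Phi_1,\label{split}
\end{align}
and we write accordingly $\alpha=\alpha_1+\alpha_2$ and $Q(f,f)=Q_1+Q_2$. Note that $\alpha_1\cosh^2r\le\alpha$ and $\alpha_2\le6\tau^2\alpha$. Let $F=f\otimes f$. For functions of $(p,q)$ we denote by $\nabla$ the gradient on $\bbh\times\bbh$. Put
\[
\mathcal E=\int|\nabla\log f|^2(Q_2^++Q_2^-)\,dp=\frac12\iint\alpha_2|\nabla\log F|^2(PF+F)\,dp\,dq.
\]
We will prove that
\begin{align}
D(Q_1)&\le\tfrac12\mathcal E+C\iint\alpha F\,dp\,dq,\label{D1}\\
D(Q_2)&\le-\tfrac12\mathcal E+CN(f)I(f)+C\iint\alpha F\,dp\,dq.\label{D2}
\end{align}
The proposition follows by adding these inequalities and using \eqref{nu2} with $\delta=1$.
\medskip

\noindent{\bf Step 1: vector fields on a collision sphere.} Fix a collision sphere and a rest frame of its midpoint. Let $\mathcal K$ and $L$ be the three boosts and the three rotations of this frame, acting on both particles at once. On the sphere $L$ is the operator of Lemma \ref{lem sphere}. Consider the seven vector fields
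\[
Y=\Big(\mathcal K,\ \partial_r,\ \frac{L}{\sinh r}\Big).
\]
They commute with $P$, because $P$ is Lorentz invariant and acts only on $\omega$, in a way independent of $r$. For locally Lipschitz functions this holds almost everywhere on almost every sphere. Indeed, on each sphere $Y$ consists of constant linear combinations of $\partial_r$ and six fixed generators of the Lorentz group.

In the chosen frame the particles have momenta $\pm\omega\sinh r$. Let $a_1$ and $a_2$ be the Euclidean gradients of a function $G$ with respect to these two momenta, and let $a_\pm=a_1\pm a_2$. Then
\begin{gather*}
\mathcal KG=a_+\cosh r,\qquad \partial_rG=(\omega\cdot a_-)\cosh r,\qquad LG=(\omega\times a_-)\sinh r,\\
2|\nabla G|^2=\sum_\pm\big(|\omega\times a_\pm|^2+(\omega\cdot a_\pm)^2\cosh^2r\big).
\end{gather*}
It follows that
\begin{align}
2|\nabla G|^2=|YG|^2-\tau^2|\omega\times\mathcal KG|^2=YG\cdot MYG,\qquad M=1-\tau^2\Pi.\label{metric}
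\end{align}
Here $\Pi=\Pi(\omega)$ is the orthogonal projection of $\bbr^7=\bbr^3\times\bbr\times\bbr^3$ onto $\omega^\perp\times\{0\}\times\{0\}$. In particular $\cosh^{-2}r\le M\le1$.

Next we compute $\lambda=Y\log\alpha_1$. A particle with four-momentum $(x^0,x)$ in the chosen frame has energy $z^0(x^0+u\cdot x)$ in the original frame, where the vector $u$ is constant on the sphere and $|u|<1$. With $u_\omega=u\cdot\omega$ we obtain
\[
y:=Y\log(p^0q^0)=\frac{2}{1-\tau^2u_\omega^2}\Big(u-\tau^2u_\omega\omega,\ \ \tau(1-u_\omega^2),\ \ -\frac{\tau u_\omega\,\omega\times u}{\cosh r}\Big).
\]
Thus $|My-(2u,0,0)|\le C\tau$ for $r\le1$. The same bound holds for $r\ge1$, since \eqref{metric} gives $|My|^2\le2|\nabla\log(p^0q^0)|^2\le4$. Therefore
\begin{align}
M\lambda=\bar\lambda+\tilde\lambda,\qquad \bar\lambda=(-2u,\ \partial_r\log\Phi_1,\ 0),\qquad |\tilde\lambda|\le C\tau,\label{lambda}
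\end{align}
and $\bar\lambda$ is constant on the sphere. We have $|\partial_r\log\Phi_1-(1-b)\coth r|\le C\tau$ and $(1-b)^2\le4$, so that
\begin{align}
|\bar\lambda|^2\le\frac4{\sinh^2r}+C.\label{lambdabar}
\end{align}

\noindent{\bf Step 2: the singular part.} We have $Q_1=\int G\,dq$ with $G=\alpha_1(PF-F)$. Both $F$ and $G$ are symmetric in $p$ and $q$, so
\begin{align}
D(Q_1)=\frac12\iint\big(2\nabla\log F\cdot\nabla G-|\nabla\log F|^2G\big)\,dp\,dq.\label{lift}
\end{align}
Let us justify this formula. The assumptions give $|\nabla\log F|\le C_f(p^0+q^0)^4$, and this bound is constant on collision spheres. By Lemma \ref{lem Q}, $\iint\alpha(p^0+q^0)^8F\,dp\,dq$ is finite. By \eqref{metric}, $|\nabla PF|\le\cosh r\,P|\nabla F|$. The factor $1/r$ coming from $\nabla\alpha_1$ multiplies $PF-F$, and $\int|PF-F|\,d\omega\le C\sinh r\int|\nabla F|\,d\omega$. Hence $\mathcal E$ is finite and \eqref{lift} converges absolutely. Finally, $G$ is locally Lipschitz off the diagonal $p=q$ and locally $O(r^{2-b})$ near it. The diagonal has codimension three, so it carries no part of the distributional gradient of $G$, and we may differentiate under the integral.

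Put $\xi=Y\log F$. Then $YG=\alpha_1\big(P(\xi F)-\xi F+\lambda(PF-F)\big)$. By \eqref{dpdq} and \eqref{metric},
\begin{align}
D(Q_1)=\frac14\int_\bbh\int_0^\infty J\,\Phi_1\,8\cosh^2r\sinh^2r\,dr\,d\mu(z),\label{DJ}
\end{align}
where $J$ is the following integral over $\bbs^2\times\bbs^2$:
\[
J=\iint\beta\Big[2\xi\cdot M(\xi'F'-\xi F)-\xi\cdot M\xi\,(F'-F)+2\xi\cdot M\lambda\,(F'-F)\Big].
\]
Let $J_0$ be the same integral with $M\lambda$ replaced by $\bar\lambda$ and the other factors $M$ replaced by $1$. We use the identity
\[
2\xi\cdot(\xi'F'-\xi F)-|\xi|^2(F'-F)=-|\xi-\xi'|^2F'+|\xi'|^2F'-|\xi|^2F
\]
and symmetrize in $\omega$ and $\omega'$, as in \cite{ISV}. This gives
\[
J_0=\iint\beta\Big[-\frac12|\xi-\xi'|^2(F+F')+\bar\lambda\cdot(\xi-\xi')(F'-F)\Big].
\]
The last three components of $\bar\lambda$ vanish. We apply Young's inequality to the first four components of $\xi-\xi'$, and Lemma \ref{lem sphere} to the last three. The lemma applies because $\omega\mapsto-\omega$ exchanges $p$ and $q$. With \eqref{lambdabar} we obtain
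\[
J_0\le\frac12\Big(|\bar\lambda|^2-\frac4{\sinh^2r}\Big)\iint\beta\,\frac{(F'-F)^2}{F+F'}\le C\int F\,d\omega.
\]
By \eqref{lambda}, the remainder satisfies
\begin{align*}
J-J_0&=\iint\beta\Big[\tau^2\,\xi\cdot\Pi\xi\,(F+F')-2\tau^2\,\xi\cdot\Pi\xi'\,F'+2\tilde\lambda\cdot\xi\,(F'-F)\Big]\\
&\le\iint\beta\Big[\tau^2|\xi|^2(F+F')+\tau^2(|\xi|^2+|\xi'|^2)F'+(\tau^2|\xi|^2+C)(F+F')\Big]\\
&=3\tau^2\int|\xi|^2(F+PF)\,d\omega+2C\int F\,d\omega.
\end{align*}
Since $\tau^2|\xi|^2\le2\sinh^2r\,|\nabla\log F|^2$ by \eqref{metric}, we arrive at
\[
J\le6\sinh^2r\int|\nabla\log F|^2(F+PF)\,d\omega+C\int F\,d\omega.
\]
Inserting this into \eqref{DJ} and using \eqref{split} proves \eqref{D1}.
\medskip

\noindent{\bf Step 3: the bounded part.} By Young's inequality,
\begin{align}
D(Q_2^+)\le-\frac12\int|\nabla\log f|^2Q_2^+\,dp+2I(Q_2^+).\label{gain}
\end{align}
To estimate $I(Q_2^+)$ we integrate over the midpoint instead of $q$. By \eqref{dq},
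\[
Q_2^+(p)=\int_\bbh\Psi(z,p)\,d\mu(z),\qquad \Psi=\frac{8\Phi_2\cosh^2r}{p^0}\,PF.
\]
For fixed $z$, the length of the gradient of $\Psi$ in $p$ is $|Y_0\Psi|$, where $Y_0=(\partial_r,L/\sinh r)$. The boosts do not appear, and this avoids a loss for large $r$. We have $|Y_0\log(\Phi_2\cosh^2r/p^0)|\le C/\tau$. The Cauchy-Schwarz inequality and \eqref{metric} give
\[
\frac{|\nabla Q_2^+|^2}{Q_2^+}\le\int_\bbh\frac{|Y_0\Psi|^2}{\Psi}\,d\mu(z),\qquad
\frac{|Y_0PF|^2}{PF}\le P\Big(\frac{|Y_0F|^2}{F}\Big)\le2P\Big(\frac{|\nabla F|^2}F\Big).
\]
We return to the variable $q$ and use the symmetry of $P$. Since $\alpha_2\le6\tau^2\alpha\le C$ by \eqref{alpha},
\begin{align}
I(Q_2^+)\le C\iint\alpha_2\Big(\frac{|\nabla F|^2}F+\frac F{\tau^2}\Big)dp\,dq\le CN(f)I(f)+C\iint\alpha F\,dp\,dq.\label{gain2}
\end{align}
For the loss term we use $|\nabla_p\log\alpha_2|\le C/\tau$ and Young's inequality:
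\begin{align*}
D(-Q_2^-)&=-\int|\nabla\log f|^2Q_2^-\,dp-2\iint\big(\nabla\log f(p)\cdot\nabla_p\log\alpha_2\big)\,\alpha_2F\,dp\,dq\\
&\le-\frac12\int|\nabla\log f|^2Q_2^-\,dp+C\iint\alpha F\,dp\,dq.
\end{align*}
Together with \eqref{gain} and \eqref{gain2} this proves \eqref{D2}.
\end{proof}

\section{Local existence}\label{sec local}

In this section $0\le b<4$ and $m\ge2$.

\subsection{The Boltzmann equation in a given spacetime}

Let $k_{ij}=k_{ji}$ and $c^l_{ij}=-c^l_{ji}$ be given continuous functions on $[0,T)$ with $H\ge0$. Put $Z=\exp\int_0^tH\,dt'$ and $\ell=|\Sigma|+|c|$. The vector field in \eqref{B} satisfies
\begin{align}
V=-Hp+\tilde V,\qquad |\tilde V|\le C\ell|p|,\qquad |\partial\tilde V|\le C\ell,\qquad p\cdot V=-k_{ij}p_ip_j.\label{V}
\end{align}
We write $D_t=\partial_t+V\cdot\partial$ for the derivative along characteristics. Norms at time $t$ are taken with $Z=Z(t)$.

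\begin{lemma}\label{lem transport}
If $D_tf=\phi$ and $f(0)=f_0$, then for $0\le m'\le m$
\[
\|f(t)\|_{m',Z}\le\exp\Big(C\int_0^t\ell\,dt'\Big)\Big(\|f_0\|_{m',1}+\int_0^t\|\phi\|_{m',Z}\,dt'\Big).
\]
The same inequality holds for the norms $\|\cdot\|^*_{m',Z}$.
\end{lemma}
\begin{proof}
By \eqref{V} we have $|D_t\log\langle Zp\rangle|\le C\ell$ and $|\partial\cdot V+3H|\le C\ell$. Hence the weight $\langle Zp\rangle$ and the measure $Z^3dp$ are preserved by the flow up to a factor $\exp(C\int\ell)$. Integration along characteristics gives the first claim. For the second we compute
\[
D_t(Z^{-1}K_if)=Z^{-1}K_i\phi+\frac{p\cdot V}{(p^0)^2}Z^{-1}K_if-(\partial_i\tilde V_j)Z^{-1}K_jf.
\]
Since $H\ge0$, it follows that $D_t|Z^{-1}Kf|\le|Z^{-1}K\phi|+C\ell|Z^{-1}Kf|$, and we argue as before.
\end{proof}

\begin{lemma}\label{lem local}
For $0\le f_0\in\X_m$ the equation \eqref{B} has a unique solution $f\ge0$ on a maximal interval $[0,T_*)\subset[0,T)$. If $T_*<T$, then $T_*$ is bounded below in terms of the norm of $f_0$ in $\X_m$ and bounds for $k$ and $c$, and $f(t)$ is unbounded in $\X_m$ as $t\to T_*$.
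\end{lemma}
\begin{proof}
Consider the continuous functions $f\ge0$ on $[0,T_1]\times\bbr^3$ with $\sup_t\|f\|^*_{m,Z}\le2\|f_0\|^*_{m,1}+1$. By Lemma \ref{lem Q} there is a constant $\nu_0$ with $\nu[f]\le\nu_0$ on this set. Define $\tilde f$ by
\[
D_t\tilde f+\nu_0\tilde f=Q^+(f,f)+(\nu_0-\nu[f])f,\qquad \tilde f(0)=f_0.
\]
Then $\tilde f\ge0$. By Lemmas \ref{lem Q} and \ref{lem transport}, the map $f\mapsto\tilde f$ is a contraction of the set in the norm $\sup_t\|\cdot\|^*_{m,Z}$, if $T_1$ is small in terms of the stated quantities. This gives existence, and restarting at later times gives the continuation criterion. For two solutions $f$ and $\bar f$ on a compact interval, the same lemmas and Gr\"onwall's inequality yield
\begin{align}
\|f(t)-\bar f(t)\|_{0,Z}\le C\|f_0-\bar f_0\|_0\exp\Big(C\int_0^t(\|f\|_{0,Z}+\|\bar f\|_{0,Z})\,dt'\Big),\label{stab}
\end{align}
which proves uniqueness.
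\end{proof}

\subsection{Local existence for the coupled system}

\begin{prop}\label{prop local}
Let $\mathcal U=\{(e,k):\det e\ne0,\ H>0\}$. For $(e_0,k_0)\in\mathcal U$ and $0\le f_0\in\X_m$, the system \eqref{E}--\eqref{B} has a unique local solution with $(e,k)\in\mathcal U$. The time of existence is uniform for $(e_0,k_0)$ in compact subsets of $\mathcal U$ and $f_0$ in bounded subsets of $\X_m$. If \eqref{constraint} holds initially, it holds as long as the solution exists.
\end{prop}
\begin{proof}
Let $w=(e,k)$ be a continuous curve on $[0,T_1]$ with values in a small closed ball in $\mathcal U$ about $(e_0,k_0)$. For small $T_1$, Lemma \ref{lem local} gives a solution $f$ of \eqref{B}, bounded in $\X_m$ uniformly in $w$. For a second curve $\bar w$ we have
\[
D_t(f-\bar f)=Q(f,f)-Q(\bar f,\bar f)-(V-\bar V)\cdot\partial\bar f,\qquad |(V-\bar V)\cdot\partial\bar f|\le C|w-\bar w||K\bar f|.
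\]
Lemmas \ref{lem Q} and \ref{lem transport} give $\sup_t\|f-\bar f\|_m\le C\sup_t|w-\bar w|$. The matter terms are linear functionals of $f$ bounded by $\|f\|_m$. They are continuous in time, because $\|\partial_tf\|_m$ is bounded. We insert $w$ and $f$ into the right sides of \eqref{E} and integrate from $(e_0,k_0)$. For small $T_1$ this defines a contraction on the set of curves, and its fixed point is the unique solution.

For $\psi=1$, $p^0$, $p_i$, $p_ip_j/p^0$ or $|p|^2$ we have
\begin{align}
\frac d{dt}\int\psi f\,dp=\int\partial\cdot(\psi V)f\,dp+\int\psi\,Q(f,f)\,dp,\label{moments}
\end{align}
and the right side is continuous. Hence $T_{\alpha\beta}$ is $C^1$ and the metric is $C^3$. By \eqref{weak}, $T_{\alpha\beta}$ is divergence free. The constraints now propagate for the usual reason: given the evolution equations, the contracted Bianchi identity is a linear homogeneous system of ordinary differential equations for the defects in \eqref{constraint}. In type I the defect of the first constraint is a constant multiple of $Z^{-6}$, whether or not the second constraint holds \cite[Section 4]{LN}.
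\end{proof}

\section{Global existence and asymptotic behavior}\label{sec global}

We first estimate the distribution function in a given spacetime. We then estimate the geometry, using only the sign of the matter terms.

\begin{prop}\label{prop global}
Let $k$ and $c$ be continuous on $[0,T)$, $T\le\infty$, with $H\ge0$ and
\begin{align}
\int_0^T(\ell+Z^{-\kappa})\,dt\le A<\infty.\label{A}
\end{align}
Let $0\le f_0\in\X_m$ with $m\ge2$. Assume {\rm(i)} or {\rm(ii)}, or that $\|f_0\|_0$ is small in terms of $A$ and $\sigma$. Then the solution of \eqref{B} exists on $[0,T)$ and satisfies
\begin{align}
C^{-1}N(f_0)\le Z^3N(f)\le CN(f_0),\qquad \|f\|_{m,Z}\le C\|f_0\|_m,\qquad \|f\|^*_{m,Z}\le C,\label{global}
\end{align}
where $C$ depends only on $A$, $\sigma$, $m$ and $f_0$.
\end{prop}
\begin{proof}
We write $N=N(f(t))$ and $I=I(f(t))$. By \eqref{moments} and \eqref{V} we have $|\dot N+3HN|\le C\ell N$, which gives the bounds for $N$.
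\medskip

\noindent{\bf Step 1: reduction.} It is enough to bound $\|f\|_{0,Z}$ on $[0,T_*)$. Indeed, \eqref{tame} then gives $\|Q(f,f)\|_{m,Z}\le CZ^{-\kappa}\|f\|_{m,Z}$, and the second estimate in \eqref{global} follows from Lemma \ref{lem transport} and Gr\"onwall's inequality. Next, \eqref{tame} and \eqref{chain} give $\|Q(f,f)\|^*_{m,Z}\le CZ^{-\kappa}\|f\|^*_{m,Z}$, and the third estimate follows in the same way. Lemma \ref{lem local} then shows that $T_*=T$.

For small data, Lemmas \ref{lem Q} and \ref{lem transport} give
\[
\|f(t)\|_{0,Z}\le C\|f_0\|_0+C\int_0^tZ^{-\kappa}\|f\|_{0,Z}^2\,dt'
\]
with $C=C(A,\sigma)$. Hence $\|f\|_{0,Z}\le2C\|f_0\|_0$ if $2C^2A\|f_0\|_0\le1$.

For large data, \eqref{Q0} and Gr\"onwall's inequality give
\[
\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty}\exp\Big(8\int_0^t\|\nu[f]\|_{L^\infty}dt'\Big).
\]
Thus $\|f\|_{0,Z}$ is bounded as soon as
\begin{align}
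\|\nu[f]\|_{L^\infty}\le CZ^{-\kappa}.\label{nudecay}
\end{align}
In case (i) this holds because $\nu[f]\le CN$ by \eqref{alpha}. It remains to treat case (ii).
\medskip

\noindent{\bf Step 2: positive data.} Suppose first that $m=8$ and $\inf\langle p\rangle^{12}f_0>0$. On compact subintervals of $[0,T_*)$ the function $\nu[f]$ is bounded and $D_tf\ge-\nu[f]f$. Hence $\langle p\rangle^{12}f$ has a positive lower bound there, and Proposition \ref{prop fisher} applies to $f(t)$.

Since $Q=Q(f,f)$ is bounded in $\X_8$ on such intervals, $\partial f$ is absolutely continuous along almost every characteristic, with
\[
D_t\partial_if=\partial_iQ-(\partial_iV_j)\partial_jf,\qquad
D_t(p\cdot\partial f)=p\cdot\partial Q+\big(V-(p\cdot\partial)V\big)\cdot\partial f.
\]
Here $V_i-(p\cdot\partial)V_i=-c^l_{ji}p_jp_l/(p^0)^3$ is bounded by $C\ell$. With \eqref{V} and $H\ge0$ we obtain
\[
D_t\frac{|\nabla f|^2}f\le2\nabla\log f\cdot\nabla Q-|\nabla\log f|^2Q+(2H+C\ell)\frac{|\nabla f|^2}f.
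\]
All terms are integrable in $p$, locally uniformly in time, since $\langle p\rangle^{-4}|\nabla\log f|$ is bounded. We integrate, and use $\partial\cdot V\le-3H+C\ell$ and Proposition \ref{prop fisher}. Adding the inequality for $N$, we find
\[
\frac d{dt}(I+N)\le(-H+C\ell+CN)(I+N).
\]
Since $N\le CZ^{-3}\le CZ^{-\kappa}$, assumption \eqref{A} implies $I\le CZ^{-1}$. Now \eqref{nu2} with $\delta=1/Z$ gives
\[
\nu[f]\le CZ^{b-3}Z^{-1}+CZ^{b-1}Z^{-3}\le CZ^{b-4},
\]
which is \eqref{nudecay}. Thus $f$ exists on $[0,T)$, and $\|f\|_{0,Z}$ is bounded in terms of $A$, $\sigma$ and upper bounds for $\|f_0\|_0$ and $I(f_0)$ only.
\medskip

\noindent{\bf Step 3: general data.} Let $0\le\chi\le1$ be smooth, compactly supported and equal to one near the origin. For $0<\epsilon\le1$ put
\[
f_0^\epsilon=\chi(\epsilon p)^2f_0+\epsilon\langle p\rangle^{-12}.
\]
These data satisfy the assumptions of Step 2, and $\|f_0^\epsilon-f_0\|_0\to0$ as $\epsilon\to0$. The functional $I$ is convex and homogeneous of degree one, hence subadditive. Also, $|\nabla(\chi(\epsilon p))|$ is bounded uniformly in $\epsilon$. Therefore $I(f_0^\epsilon)\le2I(f_0)+CN(f_0)+C$. By Step 2 the solutions $f^\epsilon$ exist on $[0,T)$ and satisfy $\|f^\epsilon\|_{0,Z}\le C$ uniformly in $\epsilon$. By \eqref{stab}, $\|f^\epsilon(t)-f(t)\|_{0,Z}\to0$ for each $t<T_*$. Hence $\|f\|_{0,Z}\le C$ on $[0,T_*)$, as required.
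\end{proof}

\begin{remark}
For $k=c=0$ the condition \eqref{A} holds for every finite $T$. Thus, under {\rm(i)} or {\rm(ii)}, the spatially homogeneous Boltzmann equation of special relativity has unique global solutions for data of arbitrary size.
\end{remark}

We turn to the geometry. The trace of \eqref{E} and the first constraint give the Raychaudhuri equation
\begin{align}
\dot H=\frac\Lambda3-H^2-\frac13|\Sigma|^2-\frac16(\rho+S).\label{Ray}
\end{align}
With ${\rm tf}$ denoting the trace-free part, \eqref{E} also gives
\begin{align}
\frac d{dt}(Z{e_i}^a)=-\Sigma_{ij}Z{e_j}^a,\qquad \frac d{dt}(Z^3\Sigma_{ij})=Z^3(S_{ij}-R_{ij})^{\rm tf}.\label{shear}
\end{align}
The next lemma is essentially the argument of Wald \cite{Wald}.

\begin{lemma}\label{lem Wald}
Let $\Lambda>0$ and $R_*<2\Lambda$. A solution of Proposition \ref{prop local} which obeys the constraints satisfies
\begin{gather*}
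H\ge C^{-1},\qquad |H-\gamma|\le Ce^{-2\gamma t},\qquad C^{-1}\le e^{-\gamma t}Z\le C,\\
|Ze|+|(Ze)^{-1}|\le C,\qquad \ell\le Ce^{-\gamma t}
\end{gather*}
as long as it exists. Here $C$ depends only on $\Lambda$, $C^c_{ab}$, $g_0$ and an upper bound for $H_0$.
\end{lemma}
\begin{proof}
By \eqref{constraint} and \eqref{R},
\begin{align}
|\Sigma|^2\le6(H^2-\gamma^2)+R_*Z^{-2}.\label{W}
\end{align}
Since $H>0$, we have $Z\ge1$, and therefore $6H^2\ge2\Lambda-R_*>0$. Hence $Z$ grows exponentially. By \eqref{W}, $\gamma-H\le R_*Z^{-2}/(6\gamma)$, and the right side is integrable. It follows that $Z\ge C^{-1}e^{\gamma t}$, and then that $\gamma-H\le Ce^{-2\gamma t}$.

By \eqref{Ray}, $\dot H\le\gamma^2-H^2\le-2\gamma(H-\gamma)$. Thus $H-\gamma\le(H_0-\gamma)e^{-2\gamma t}$ and $Z\le Ce^{\gamma t}$. Now \eqref{W} gives $|\Sigma|\le Ce^{-\gamma t}$. By \eqref{shear}, the matrix $Ze$ and its inverse are bounded, and so $|c|\le CZ^{-1}$.
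\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Global existence}

Let $[0,T)$ be the maximal interval of the solution given by Proposition \ref{prop local}. Since $\kappa>0$, Lemma \ref{lem Wald} gives \eqref{A}, with $A$ depending only on $b$, $\Lambda$, $C^c_{ab}$, $g_0$ and an upper bound for $H_0$. In case (iii) we choose $\varepsilon$ according to this $A$ and to $g_0$. In each of the three cases, Proposition \ref{prop global} then gives \eqref{global} on $[0,T)$. If $T$ were finite, $(e,k)$ would stay in a compact subset of $\mathcal U$ and $f$ in a bounded subset of $\X_m$. Proposition \ref{prop local} would extend the solution beyond $T$. Hence $T=\infty$.

\subsubsection{Asymptotic behavior}\label{sec asym}

In this part we restore the hats. Since $Ze$ and its inverse are bounded, $\|\hat f\|_{m,Z}$ and $\|f\|_m$ are equivalent uniformly in time. So \eqref{global} gives the first estimate in \eqref{thm f}. It also gives
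\[
C^{-1}N(\hat f_0)Z^{-3}\le\rho\le CZ^{-3},\qquad S\le\int|\p|^2\hat f\,d\p\le CZ^{-5}.
\]
This proves \eqref{thm rho}, the case $f_0\equiv0$ being trivial.

We have $|S_{ij}|\le S$ and $|R_{ij}|\le CZ^{-2}$, and $R_{ij}=0$ in type I. Integrating the second equation in \eqref{shear}, we obtain $|\Sigma|\le CZ^{-n}$. The first constraint then gives $|H-\gamma|\le CZ^{-n}$. The matrix $e^{\gamma t}{e_i}^a$ and its inverse are bounded, and its derivative is bounded by $C(|H-\gamma|+|\Sigma|)$. Hence it converges to an invertible matrix at the rate $e^{-n\gamma t}$. Since $g^{ab}={e_i}^a{e_i}^b$, this proves \eqref{thm g}.

By \eqref{tame} and \eqref{global}, the right side of \eqref{Boltzmann} is $O(Z^{-\kappa})$ in the norm $\|\cdot\|_m$. The second term on the left side vanishes in type I. In general its absolute value is
\[
\frac{|c^l_{ji}\p_j\p_lK_i\hat f|}{(p^0)^2}\le CZ^{-2}\langle Z\p\rangle^2\,|Z^{-1}K\hat f|,
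\]
which is $O(Z^{-2})$ in the norm $\|\cdot\|_{m-2,Z}$. Thus $\|\partial_tf\|_{m-2}\le CZ^{-\min(n,4-b)}$, and integration in time completes the proof of \eqref{thm f}.

It remains to prove \eqref{thm exp}. For $\epsilon>0$ and $j\ge1$ define the bounded weight
\[
\Omega=\exp\big(\min(\epsilon\tilde Z|\p|,j)\big)-1,\qquad \tilde Z=Z\exp\Big(-\int_0^t|\Sigma|\,dt'\Big).
\]
By \eqref{V} we have $D_t\Omega\le0$, and by \eqref{sub} we have $1+\Omega(\p)\le(1+\Omega(\p'))(1+\Omega(\hat q'))$. Therefore
\[
D_t(\Omega\hat f)\le Q^+(\Omega\hat f,\hat f)+Q^+(\hat f,\Omega\hat f)+Q^+(\Omega\hat f,\Omega\hat f).
\]
Let $x(t)=\|\Omega\hat f\|_{0,Z}$. Since $f_0$ decays exponentially, $x(0)\le C\epsilon$ for small $\epsilon$. Lemmas \ref{lem Q} and \ref{lem transport} give
\[
x(t)\le C\epsilon+C\int_0^tZ^{-\kappa}(x+x^2)\,dt',
\]
with $C$ independent of $\epsilon$ and $j$. As long as the right side is at most one, Gr\"onwall's inequality bounds it by $C\epsilon e^{2CA}$. For small $\epsilon$ we conclude that $x\le1$ for all times. We let $j\to\infty$ and use $\tilde Z|\p|\ge C^{-1}|p|$ to obtain \eqref{thm exp}. Theorem \ref{main} is proved. \qed

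\subsection{The case of a vanishing cosmological constant}

We finally prove Theorem \ref{main0}, omitting the hats again. Let $[0,T)$ be the maximal interval of existence. By \eqref{Ray}, \eqref{constraint} and $R\le0$, we have $H\le H_0$ and $|\Sigma|^2+2\rho\le6H^2$. If $T$ were finite, then $k$, $e$, $e^{-1}$ and $c$ would be bounded, and Proposition \ref{prop global} would apply. It bounds $f$ in $\X_m$, and it bounds $H$ away from zero because $3H^2\ge\rho\ge N$. Proposition \ref{prop local} would then extend the solution. Hence $T=\infty$.

Now consider type I. Then $Z^3N=N_0>0$ is constant. By \eqref{Ray} and \eqref{constraint},
\begin{align}
2\dot H+3H^2=-\tfrac12|\Sigma|^2-\tfrac13S.\label{H0}
\end{align}
So $Z^3H^2$ is non-increasing, and $N_0\le Z^3\rho\le3Z^3H^2\le3H_0^2$. Since $\frac d{dt}Z^{3/2}=\frac32(Z^3H^2)^{1/2}$, both $Z^{3/2}$ and $H^{-1}$ are comparable to $1+t$.

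We next show that $k_{ij}$ becomes positive definite. By the Cauchy-Schwarz inequality, $\rho-S=\int f/p^0\,dp\ge N^2/\rho$. Hence, in the sense of quadratic forms,
\[
\frac d{dt}(Z^3k_{ij})=Z^3\Big(S_{ij}+\frac12(\rho-S)\delta_{ij}\Big)\ge\frac{N_0^2}{6H_0^2}\,\delta_{ij}.
\]
It follows that $k_{ij}\ge\eta t^{-1}\delta_{ij}$ for some $0<\eta<1$ and all large $t$. The kinetic energy $U=Z^3(\rho-N)$ satisfies $U\le Z^3S\le2U$. By \eqref{moments}, for large $t$,
\[
\dot U=-Z^3k_{ij}S_{ij}\le-\eta t^{-1}U.
\]
Thus $Z^3S\le C(1+t)^{-\eta}$, and \eqref{shear} gives $|\Sigma|\le C(1+t)^{-1-\eta}$. In particular $|\Sigma|$ is integrable.

To obtain the stated rates we use the moment $S_2=\int|p|^2f\,dp\ge S$, as in \cite{LLN26}. In a collision $p^0+q^0$ is conserved, and $|p'^0-q'^0|\le\tau|p+q|$. Consequently
\[
|p'|^2+|q'|^2-|p|^2-|q|^2=\tfrac12(p'^0-q'^0)^2-\tfrac12(p^0-q^0)^2\le\tfrac12\tau^2|p+q|^2.
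\]
By \eqref{weak} and \eqref{alpha} we get $\int|p|^2Q(f,f)\,dp\le CNS_2$, and \eqref{moments} yields
\[
\frac d{dt}(Z^5S_2)\le C(|\Sigma|+N)Z^5S_2.
\]
The coefficient is integrable, so $S\le CZ^{-5}\le Ct^{-4/3}\rho$. Now $Z^3S$ is integrable, and \eqref{shear} gives $|\Sigma|\le Ct^{-2}$. By \eqref{H0}, $\frac d{dt}H^{-1}=\frac32+O(t^{-4/3})$, and therefore $H=\frac2{3t}+O(t^{-2})$. Finally, the matrix $t^{2/3}{e_i}^a$ solves a linear equation with coefficients of order $t^{-2}$, so it converges to an invertible matrix at the rate $t^{-1}$. This gives the estimate for $g^{ab}$ and proves Theorem \ref{main0}. \qed

\end{document}
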